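\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ctt}{c_{\mathrm{thr}}}
\newcommand{\phsc}{\Phi_{\mathrm{HSC}}}

\begin{document}
\title{Hypergraph Spectral Clustering\\ without Sharp Spectral Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Lee and Suh proved that spectral clustering of a trimmed similarity matrix misclassifies an $O(1/\Delta)$ fraction of the nodes in the weighted hypergraph stochastic block model, where $\Delta$ is of the order of the expected degree. Their proof rests on an $O(\sqrt\Delta)$ bound for the spectral norm of the noise, obtained by the Kahn--Szemer\'edi method. We give a short proof of the theorem that does not use this bound. The error rate is determined by the action of the noise on the $k$ group indicators, which Chebyshev's inequality controls. The spectral norm is needed only to separate $k$ eigenvalues from the others, and for that one union bound and one integral over level sets suffice. The proof covers every sparsity level and keeps the failure probability $O(1/n)$. We also derive the strong consistency theorem of the same paper, with its constant. Finally, we show that the trimming threshold must exceed the expected degrees in general, a requirement that the original statement omits.
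\end{abstract}

\section{Introduction}

Many clustering problems come with similarities among several objects at a time, rather than between pairs. Such data form a weighted hypergraph. A natural way to cluster it is to add up, for each pair of nodes, the weights of the edges containing the pair, and to apply spectral clustering to the resulting matrix $A$.

Ahn, Lee and Suh~\cite{ALS} analyzed this method in the \emph{weighted stochastic block model}, with $n$ nodes, $k$ groups and edges of size $d$. Their algorithm, Hypergraph Spectral Clustering (HSC), first zeroes out the rows and columns of $A$ with large sums, which gives a matrix $A^0$. Their main theorem bounds the error fraction by $O(1/\Delta)$, where $\Delta$ is of the order of the expected row sum and may stay bounded as $n$ grows.

Most of their proof is spent on the estimate $\|A^0-\ex A\|=O(\sqrt\Delta)$. This takes a discretization of the unit ball, a division of index pairs into light and heavy ones, and a union bound over the possible sets of deleted nodes. The heavy pairs then require a density property of all pairs of node sets, together with the case analysis of~\cite{FKS,FO}.

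\textbf{Our contributions:} We show that the theorem follows from two much easier estimates. Let $Z$ be the $n\times k$ membership matrix.
\begin{itemize}
\item \emph{A residual bound gives the rate.} We have $\|(A^0-\ex A)Z\|_F^2=O(n\Delta)$. This comes from one variance computation, which also locates the threshold and accounts for the deleted rows.
\item \emph{A crude norm bound gives the gap.} On the retained nodes, $A-\ex A$ has norm $O(\Delta^{3/4})$. Any bound that is small compared with $\Delta$ would do, since this estimate does not enter the rate.
\end{itemize}
None of the steps listed in the previous paragraph is needed; see Table~\ref{tab}. The only results we quote are the scalar inequalities of Chebyshev, Bennett and Chernoff, and Weyl's eigenvalue inequality.

\begin{table}[h]
\caption{Routes to the error fraction $O(1/\Delta)$ for spectral clustering at bounded expected degree.}
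\label{tab}
\centering
\begin{tabular}{c||c|c|l}
\hline
 & Hypergraphs & Norm bound & Method for the norm bound\\ \hline
\cite{FO,CRV} & no & $\sqrt\Delta$ & net, light and heavy pairs\\
\cite{LLV} & no & $\sqrt\Delta$ & Grothendieck--Pietsch factorization, iterated decomposition\\
\cite{ALS,DWZ} & yes & $\sqrt\Delta$ & net, light and heavy pairs\\ \hline
This paper & yes & $\Delta^{3/4}$ & one union bound, one integral\\ \hline
\end{tabular}
\end{table}

\subsection{Related work}

\subsubsection{Graph clustering}
The standard analysis combines a spectral norm bound with the Davis--Kahan theorem and a lemma on approximate $k$-means; see Lei and Rinaldo~\cite{LR}. For sparse graphs, the sharp norm bound after trimming is due to Feige and Ofek~\cite{FO}, who built on Kahn and Szemer\'edi~\cite{FKS}. Le, Levina and Vershynin~\cite{LLV} gave a different proof. Zhang~\cite{Zhang} obtains exponentially small error rates for graphs, taking the sharp bound as a starting point. Gu\'edon and Vershynin~\cite{GV} need only a union bound over sign vectors, but they analyze a semidefinite program.

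\subsubsection{Hypergraph clustering}
Matrix Bernstein inequalities handle the dependence among the entries of $A$ at the price of logarithmic factors~\cite{GD}, which~\cite{ALS} removed. Dumitriu, Wang and Zhu~\cite{DWZ} extended the sharp bound to non-uniform hypergraphs. Recently, Lucca and Pesenti~\cite{LP} gave a more systematic form of the Kahn--Szemer\'edi argument for the injective norm of sparse tensors. It retains a net and a decomposition into two parts.

\subsubsection{Origin of the ingredients}
The residual form of the $\sin\Theta$ theorem goes back to Davis and Kahan~\cite{DK}. Alon and Kahale~\cite{AK} used residuals of planted vectors to locate eigenvectors in the planted coloring problem, with the gap supplied by the Kahn--Szemer\'edi method. Our Lemma~\ref{lem:level} is a variant of a lemma of Bilu and Linial~\cite[Lemma~3.3]{BL}. As in their proof, entries of comparable size are handled by discrepancy and the others by row sums. Its conclusion has the form of Hayes's bound for degenerate graphs~\cite{Hayes}. Our rounding step is a version of the argument in~\cite{LR}. The contribution here is to combine these ideas so that sharp concentration is never required.

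\subsection{Paper organization}
Sec.~\ref{sec:model} recalls the model, and Sec.~\ref{sec:main} states the algorithms and their guarantees. Sec.~\ref{sec:pf} proves the theorems from three short lemmas, whose proofs are in the Appendix. Sec.~\ref{sec:dis} discusses the threshold and the scope of the argument, and Sec.~\ref{sec:concl} concludes.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $|y|_0$ for the size of the support of a vector $y$. The all-ones vector is $\one$, and $\one_V$ is the indicator of a set $V$. The relation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on the fixed parameters $d,k,p,q,\rho,\epsilon,\ctt,\gamma$ introduced below.

\section{The weighted stochastic block model}\label{sec:model}

\subsubsection{Model}
Fix integers $d,k\ge2$ and reals $p>q\ge0$ and $\rho\ge1$. A hidden map $\Psi:[n]\to[k]$ divides the nodes into groups $V_a=\Psi^{-1}(a)$ of sizes $n_a$, with $n_{\max}/n_{\min}\le\rho$. The membership matrix $Z$ has columns $\one_{V_1},\dots,\one_{V_k}$. The edges are the $d$-subsets of $[n]$. An edge is \emph{homogeneous} if it lies within one group, and \emph{heterogeneous} otherwise.

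\begin{definition}[\cite{ALS}]
In the weighted SBM$(p,q,\alpha_n)$, the edges carry independent weights $W_e\in[0,1]$, with mean $p\alpha_n$ if $e$ is homogeneous and $q\alpha_n$ if it is heterogeneous.
\end{definition}

We measure the sparsity by
\[
\Delta:=n\binom{n-2}{d-2}p\alpha_n=\frac{d(d-1)p}{n-1}\binom nd\alpha_n .
\]

\subsubsection{Performance metric}
The error fraction of $\Phi:[n]\to[k]$ is $\err(\Phi):=\frac1n\min_\pi|\{i:\pi(\Phi(i))\ne\Psi(i)\}|$, where $\pi$ ranges over the permutations of $[k]$. An estimator is \emph{weakly consistent} if $\err(\Phi)\to0$ in probability, and \emph{strongly consistent} if $\Pr(\err(\Phi)=0)\to1$. It solves \emph{detection} if it outperforms a random guess.

\section{Main results}\label{sec:main}

\subsection{Hypergraph Spectral Clustering}
The algorithm HSC of~\cite{ALS} has three steps.
\begin{enumerate}
\item Set $A_{ij}=\sum_{e\supseteq\{i,j\}}W_e$ for $i\ne j$, and $A_{ii}=0$. Let $D=A\one$ be the vector of row sums.
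\item Form $A^0$ by zeroing out row and column $i$ whenever $D_i$ exceeds a threshold $T$.
\item Let the columns of $U^0\in\mathbb R^{n\times k}$ be orthonormal eigenvectors for the $k$ largest eigenvalues of $A^0$. Output a labeling $\phsc$ with $\cost(\phsc)\le(1+\epsilon)\min_\Phi\cost(\Phi)$.
\end{enumerate}
Here $\cost(\Phi)$ is the $k$-means cost, that is, the sum of the squared distances from the rows of $U^0$ to the means of their classes. The eigenvalues may be ranked by value or by absolute value.

Let $m=\ex D$, let $\bar D$ and $\bar m$ be the averages of the entries of $D$ and $m$, and put $\kappa=\max_im_i/\bar m$. For fixed constants $\ctt,\gamma>0$, we allow either of the thresholds
\begin{equation}\label{eq:thr}
T=\ctt\bar D\ \text{ with }\ \ctt\ge(1+\gamma)\kappa,
\qquad\text{or}\qquad
T=\ctt\Delta\ \text{ with }\ \ctt\ge1+\gamma .
\end{equation}
The first rule appears in Algorithm~1 of~\cite{ALS}, and the second is the one analyzed in the appendix of that paper.

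\begin{remark}
The ratio $\kappa$ does not depend on $\alpha_n$. It equals $1$ for groups of equal size and is at most $p/q$. It is also at most $k$, because a largest group has the largest $m_i$ and contains at least $n/k$ nodes. Hence $\ctt=2k$ is always allowed, and the value $6$ suggested in~\cite{ALS} for graphs is allowed whenever $k\le5$ or $p<6q$. The condition involving $\kappa$ is absent from~\cite{ALS}, but the theorem is false without it (Proposition~\ref{prop:thr}).
\end{remark}

\subsection{Hypergraph Spectral Clustering with Local Refinement}
The algorithm HSCLR of~\cite{ALS} places each edge in a set $\mathcal E_1$ independently with probability $\beta$. It runs HSC on the weights $W_e\mathbb I\{e\in\mathcal E_1\}$, which follow the weighted SBM$(p,q,\beta\alpha_n)$, and obtains $\phsc$. It then assigns each node $i$ to the label $a$ that maximizes the average weight of the edges in
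\[
\mathcal E^{(i)}(a):=\{e\notin\mathcal E_1:\ i\in e,\ e\setminus\{i\}\subseteq\phsc^{-1}(a)\}.
\]

\subsection{Theoretical guarantees}

\begin{theorem}[{\cite[Thm.~1]{ALS}}]\label{thm:main}
Let $T$ be as in~\eqref{eq:thr}. There is a constant $C$, depending only on the fixed parameters, such that for all large $n$ and every $\alpha_n>0$,
\begin{equation}\label{eq:main}
\err(\phsc)\le\frac C\Delta\le\frac Cp\cdot k\,\frac{n^3}{d(d-1)\,n_{\min}^2\binom nd\alpha_n}
\end{equation}
with probability at least $1-(3d^2+1)/n$.
\end{theorem}
\begin{IEEEproof}
See Sec.~\ref{pf:main}.
\end{IEEEproof}

The right side of~\eqref{eq:main} is the bound of~\cite{ALS} with $c_1=C/p$. The constant $c_1$ produced by the proof there also depends on $d$, $k$ and the group proportions. Letting $\Delta$ be a large constant, or tend to infinity, gives the following.

\begin{corollary}[Detection and weak consistency]
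HSC solves detection if $\binom nd\alpha_n\ge c_2n$ for a sufficiently large constant $c_2$. It is weakly consistent if $\binom nd\alpha_n=\omega(n)$.
\end{corollary}

\begin{theorem}[Strong consistency, {\cite[Thm.~2]{ALS}}]\label{thm:strong}
Let $\beta\to0$ and $\beta\log n\to\infty$, for example $\beta=\log\log n/\log n$, and let the first stage use a threshold as in~\eqref{eq:thr}. Then HSCLR is strongly consistent if, for some fixed $\zeta>0$,
\begin{equation}\label{eq:strong}
\frac{(p-q)^2}{p}\binom nd\alpha_n\ge(8+\zeta)\frac{(n/n_{\min})^{d-1}}{d}\,n\log n .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Sec.~\ref{pf:strong}.
\end{IEEEproof}

\section{Proofs}\label{sec:pf}

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

We begin with an outline. Lemmas~\ref{lem:level} and~\ref{lem:disc} show that at most $k$ eigenvalues of $A^0$ are of order $\Delta$. Lemma~\ref{lem:res} shows that the column space of $Z$ is nearly invariant under $A^0$. Together these facts force $U^0$ to lie close to that space, and $k$-means then recovers the groups.

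Let $M=\ex A$, so that $0\le M_{ij}\le\Delta/n$ and $m_i\le\Delta$. Call a pair $(y,z)$ of vectors with entries in $\{0,\pm1\}$ \emph{nested} if $\supp z\subseteq\supp y$.

\begin{lemma}\label{lem:level}
Let $B$ be a real symmetric matrix and let $L,\eta>0$. Suppose that $\sum_j|B_{ij}|\le L$ for all $i$, and that $|y^\top Bz|\le\eta|y|_0$ for all nested pairs. Then $\|B\|\le2\sqrt{\eta L}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:level}.
\end{IEEEproof}

\begin{lemma}\label{lem:disc}
If $\Delta\ge1$, then with probability at least $1-1/n$, all nested pairs satisfy $|y^\top(A-M)z|\le17d^2\sqrt\Delta\,|y|_0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:disc}.
\end{IEEEproof}

\begin{lemma}\label{lem:res}
If $\Delta\ge1$, then with probability at least $1-3d^2/n$, we have $\|(A-M)Z\|_F^2\le2d^2n\Delta$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:res}.
\end{IEEEproof}

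Since $\err\le1$, we may assume that $\Delta$ exceeds a large constant, at the cost of increasing $C$. We work on the event that the conclusions of Lemmas~\ref{lem:disc} and~\ref{lem:res} hold. The rest of the argument is deterministic.

\emph{Step 1: The mean.}
Counting the edges through a pair of nodes shows that $M$ agrees off the diagonal with
\[
P=q\alpha_n\binom{n-2}{d-2}\one\one^\top+\sum_{a=1}^kf_a\one_{V_a}\one_{V_a}^\top,
\qquad f_a=(p-q)\alpha_n\binom{n_a-2}{d-2}.
\]
The matrix $P$ has rank at most $k$. The difference $P-M$ is diagonal, constant on each group, and of norm at most $\Delta/n$. Hence the column space $\mathcal Z$ of $Z$ is invariant under $M$, and the eigenvalues of $M$ on $\mathcal Z$ are at least
\[
\sigma:=\min_an_af_a-\Delta/n .
\]
As $n_a\ge n/(k\rho)$, we have $f_a\gtrsim\Delta/n$ for large $n$. Therefore $\sigma\gtrsim\Delta$, and $m_i\ge(n_a-1)f_a\gtrsim\Delta$ for $i\in V_a$.

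\emph{Step 2: The residual.}
The vector $D-m$ is the sum of the $k$ columns of $(A-M)Z$, so Lemma~\ref{lem:res} gives $\|D-m\|^2\lesssim n\Delta$. In particular $|\bar D-\bar m|\lesssim\sqrt\Delta$, while $\bar m\gtrsim\Delta$. For large $\Delta$, both rules in~\eqref{eq:thr} thus satisfy
\begin{equation}\label{eq:T}
(1+\gamma/2)\max_im_i\le T\lesssim\Delta .
\end{equation}
Let $J=\{j:D_j>T\}$. By~\eqref{eq:T}, every $j\in J$ has $D_j\le(1+2/\gamma)(D_j-m_j)$.

The matrix $A-A^0$ has nonnegative entries; let $r_i$ be its row sums. For $j\in J$ we have $r_j=D_j$. For $i\notin J$ we have $r_i=\sum_{j\in J}A_{ij}\le T$, and these $r_i$ add up to at most $\sum_{j\in J}D_j$. Row $i$ of $(A-A^0)Z$ is nonnegative with sum $r_i$, so
\[
\|(A-A^0)Z\|_F^2\le\sum_ir_i^2\le\sum_{j\in J}D_j^2+T\sum_{j\in J}D_j\le2\sum_{j\in J}D_j^2\lesssim\|D-m\|^2\lesssim n\Delta .
\]
Combining this with Lemma~\ref{lem:res}, we get
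\begin{equation}\label{eq:res}
\|(A^0-M)Z\|_F^2\lesssim n\Delta .
\end{equation}

\emph{Step 3: The gap.}
Let $\Pi$ be the coordinate projection onto the nodes outside $J$, so that $A^0=\Pi A\Pi$. The matrix $B=\Pi(A-M)\Pi$ has absolute row sums at most $T+\Delta\lesssim\Delta$. If $(y,z)$ is nested, then so is $(\Pi y,\Pi z)$. Lemmas~\ref{lem:level} and~\ref{lem:disc} therefore give $\|B\|\lesssim\Delta^{3/4}$. For large $\Delta$ and $n$ it follows that
\[
\|A^0-\Pi P\Pi\|\le\|B\|+\Delta/n\le\sigma/2 .
\]
Since $\Pi P\Pi$ has rank at most $k$, Weyl's inequality shows that at most $k$ eigenvalues of $A^0$ exceed $\sigma/2$ in absolute value. Put $Q=I-U^0(U^0)^\top$. Then $Q$ commutes with $A^0$, and all eigenvalues of $A^0$ on the range of $Q$ are at most $\sigma/2$.

\emph{Step 4: The eigenvectors.}
Let $u\in\mathcal Z$ satisfy $Mu=\lambda u$. Then $\lambda\ge\sigma$, so Step~3 gives
\[
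\tfrac\sigma2\|Qu\|\le\|(A^0-\lambda I)Qu\|=\|Q(A^0-M)u\|\le\|(A^0-M)u\| .
\]
Square this and sum over an orthonormal basis of $\mathcal Z$ consisting of eigenvectors of $M$. Let $H$ be the orthogonal projection onto $\mathcal Z$. The vectors $\one_{V_a}/\sqrt{n_a}$ also form an orthonormal basis of $\mathcal Z$, so~\eqref{eq:res} yields
\begin{equation}\label{eq:delta}
\delta^2:=\|QH\|_F^2\le\frac4{\sigma^2}\|(A^0-M)H\|_F^2\le\frac{4\|(A^0-M)Z\|_F^2}{\sigma^2n_{\min}}\lesssim\frac1\Delta .
\end{equation}

\emph{Step 5: Rounding.}
Let $G$ be the orthogonal projection onto the vectors that are constant on each class of $\phsc$. Then $\cost(\phsc)=\|(I-G)U^0\|_F^2$, while
\[
\cost(\Psi)=\|(I-H)U^0\|_F^2=k-\|HU^0\|_F^2=\delta^2 .
\]
Writing $H=U^0(U^0)^\top H+QH$, we obtain
\[
\|(I-G)H\|_F\le\sqrt{\cost(\phsc)}+\delta\le(\sqrt{1+\epsilon}+1)\,\delta .
\]
Since $Z=HZ$ and $\|Z\|^2\le n$, it follows from~\eqref{eq:delta} that $\|Z-GZ\|_F^2\lesssim n/\Delta$.

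Row $i$ of $Z$ is the standard basis vector of $\mathbb R^k$ with index $\Psi(i)$. Row $i$ of $GZ$ depends only on $b=\phsc(i)$. Let $\pi(b)$ be the index of a standard basis vector nearest to that row, and define $\pi$ arbitrarily on unused labels. Distinct basis vectors are at distance $\sqrt2$. Hence each node with $\pi(\phsc(i))\ne\Psi(i)$ contributes at least $1/2$ to $\|Z-GZ\|_F^2$, and there are $O(n/\Delta)$ such nodes. For large $\Delta$ this number is less than $n_{\min}$. Then $\pi$ takes every value in $[k]$, so it is a permutation, and $\err(\phsc)\lesssim1/\Delta$.

The second inequality in~\eqref{eq:main} follows from the definition of $\Delta$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:strong}}\label{pf:strong}

We show that after the first stage, each average in the refinement rule falls on the correct side of $(p+q)\alpha_n/2$ with probability $1-o(1/n)$. We use the Chernoff bounds~\cite[Thm.~2.3]{McD}: if $X$ is a sum of independent $[0,1]$-valued variables with mean $\mu$, and $t>0$, then
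\begin{equation}\label{eq:chernoff}
\Pr(|X-\mu|\ge t)\le2\exp\Big(-\frac{t^2}{2\mu+t}\Big),
\qquad
\Pr(X\le\mu-t)\le\exp\Big(-\frac{t^2}{2\mu}\Big).
\end{equation}

By~\eqref{eq:strong}, $\beta\Delta\to\infty$. Theorem~\ref{thm:main} thus gives $\err(\phsc)\le C/(\beta\Delta)=o(1)$ with probability $1-o(1)$. By~\eqref{eq:chernoff} and a union bound, with probability $1-o(1)$ every node lies in at most $2\beta\binom{n-1}{d-1}$ edges of $\mathcal E_1$. Condition on a realization of $\mathcal E_1$ and its weights for which both events hold. The remaining weights are still independent, with their original laws. Relabel $\phsc$ so that the optimal permutation is the identity.

Fix $i$ and $a$, and compare $\mathcal E^{(i)}(a)$ with $\{e\ni i:e\setminus\{i\}\subseteq V_a\}$. An edge in just one of these sets either belongs to $\mathcal E_1$ or contains a mislabeled node other than $i$. There are $o(n^{d-1})$ such edges, uniformly in $i$ and $a$. Consequently
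\[
\ell:=|\mathcal E^{(i)}(a)|\ge(1-o(1))\frac{n_{\min}^{d-1}}{(d-1)!}.
\]
Moreover, the total weight $X$ of $\mathcal E^{(i)}(a)$ has mean $(p+o(1))\alpha_n\ell$ if $a=\Psi(i)$, and $(q+o(1))\alpha_n\ell$ otherwise.

For $X$ to reach $(p+q)\alpha_n\ell/2$, it must deviate by $t=(1+o(1))(p-q)\alpha_n\ell/2$. Apply the second bound in~\eqref{eq:chernoff} when $a=\Psi(i)$, and the first otherwise. In both cases the denominator is at most $(2p+o(1))\alpha_n\ell$. The probability of such a deviation is therefore at most
\[
2\exp\Big(-(1-o(1))\frac{(p-q)^2}{8p}\alpha_n\ell\Big)\le n^{-1-\zeta/8+o(1)},
\]
by~\eqref{eq:strong} and $\binom nd\le n^d/d!$. A union bound over the $nk$ pairs $(i,a)$ completes the proof. \hfill$\blacksquare$

\section{Discussion}\label{sec:dis}

\subsection{The threshold}
In~\cite{ALS}, the constant in $T=\ctt\bar D$ is said to depend only on $d$. No such choice works for all group proportions, because trimming can delete entire groups.

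\begin{proposition}\label{prop:thr}
For every $d\ge2$ and $c>0$, there are $k$, $\rho$ and $p>q>0$ for which~\eqref{eq:main} fails when $T=c\bar D$.
\end{proposition}
\begin{IEEEproof}
Choose an integer $r$ with $r^{d-1}>3c$. Take two groups of size $r\ell$ and $r^d$ groups of size $\ell$, and let $\ell\to\infty$. Set $p=\alpha_n=1$ and $W_e=\ex W_e$. With $\theta_a=n_a/n$, a node $i\in V_a$ has
\[
\frac{D_i}{\bar D}\to\frac{q+(1-q)\theta_a^{d-1}}{q+(1-q)\sum_b\theta_b^d}.
\]
For the first two groups and $q=0$, the limit is $(2r+r^d)/(3r)>c$. It still exceeds $c$ for a small fixed $q>0$. Both groups are then deleted, and $A^0$ does not depend on how their union is split between them.

If this split is uniformly random, it is independent of $\phsc$. With probability $1-o(1)$, each output class then meets the two groups equally up to $o(n)$ nodes, so $\err(\phsc)\ge\theta_1-o(1)$. The same holds for some fixed split, whereas the bound in~\eqref{eq:main} tends to zero.
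\end{IEEEproof}

\subsection{Scope}
The proof compares $A^0$ with $M$ in Step~4, and uses the low-rank matrix $P$ only for eigenvalue estimates. This is why it covers dense weights as well. For $d\ge4$ one can have $\Delta\gg n^2$, and then the diagonal error $\|P-M\|$ exceeds $\sqrt\Delta$.

We do not reprove the sharp norm bound~\cite[Lemma~2]{ALS}. That bound is stronger than Step~3, and it gives a better dependence on $p-q$ when $p-q$ is allowed to vanish. In Theorems~\ref{thm:main} and~\ref{thm:strong}, as in~\cite{ALS}, $p$ and $q$ are fixed. We also do not revisit the results of~\cite{ALS} on censored measurements and subspace clustering.

\section{Conclusion}\label{sec:concl}
The error bound for HSC needs only a second moment estimate on the $k$ group indicators and a crude spectral gap. Both are statements about scalar sums of the independent edge weights, so the dependence among the entries of $A$ causes no difficulty. Two directions remain.
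\begin{itemize}
\item \textbf{Other models:} Lemmas~\ref{lem:disc} and~\ref{lem:res} use only independence, $W_e\in[0,1]$ and $M_{ij}\le\Delta/n$. It would be interesting to carry the argument over to degree-corrected models.
\item \textbf{Growing parameters:} It is natural to ask how much the crude gap loses when $k$ or $d$ grows with $n$.
\end{itemize}

\appendices
\section{Proof of Lemma~\ref{lem:level}}\label{pf:level}
Let $x$ be a unit vector. For $t>0$, let $z_t$ have entries $\mathrm{sgn}(x_i)\,\mathbb I\{|x_i|>t\}$, and put $N(t)=|z_t|_0$. Then
\[
x=\int_0^\infty z_t\,dt,\qquad\int_0^\infty2tN(t)\,dt=\|x\|^2=1 .
\]
For $s<t$ the pair $(z_s,z_t)$ is nested, so $|z_s^\top Bz_t|\le\eta N(s)$. The row sum bound also gives $|z_s^\top Bz_t|\le LN(t)$. Let $\theta=\sqrt{L/\eta}$. Using the first estimate when $t\le\theta s$ and the second when $s<t/\theta$, we get
\[
|x^\top Bx|\le2\iint_{0<s<t}|z_s^\top Bz_t|\,ds\,dt
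\le2\int_0^\infty\eta N(s)\,\theta s\,ds+2\int_0^\infty LN(t)\,\frac t\theta\,dt
=\eta\theta+\frac L\theta=2\sqrt{\eta L}.\qquad\blacksquare
\]

\section{Proof of Lemma~\ref{lem:disc}}\label{pf:disc}
Put $w_e=\ex W_e$ and $\xi_e=W_e-w_e$, so that $|\xi_e|\le1$ and $\ex\xi_e^2\le w_e$. Let $S_e$ be the matrix with ones in the positions $(i,j)$ with $i\ne j$ and $i,j\in e$, and zeros elsewhere. Then $A-M=\sum_e\xi_eS_e$.

We use Bennett's inequality~\cite[Thm.~2.9]{BLM}. If $X$ is a sum of independent centered variables that are bounded by $1$ and have total variance at most $v$, then for $t>0$,
\[
\Pr(X\ge t)\le e^{-vh(t/v)}\le(1+t/v)^{-t/2},
\]
where $h(u)=(1+u)\log(1+u)-u\ge\frac u2\log(1+u)$.

Fix a nested pair with $|y|_0=s\ge1$, and let $X=d^{-2}y^\top(A-M)z$. The coefficient $d^{-2}y^\top S_ez$ of $\xi_e$ is at most $1$ in absolute value. It vanishes unless $e$ contains two nodes of $\supp y$. The total variance is thus at most $\sum_{i,j\in\supp y}M_{ij}\le s^2\Delta/n$. Taking $t=17s\sqrt\Delta$ gives
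\[
\Pr(X\ge17s\sqrt\Delta)\le\Big(1+\frac{17n}{s\sqrt\Delta}\Big)^{-17s\sqrt\Delta/2}\le\Big(1+\frac{17n}{s}\Big)^{-17s/2}\le\Big(\frac s{17n}\Big)^{2s}.
\]
The middle step is Bernoulli's inequality $(1+u/\sqrt\Delta)^{\sqrt\Delta}\ge1+u$.

There are $\binom ns6^s\le(17n/s)^s$ nested pairs with $|y|_0=s$. This family is closed under $z\mapsto-z$, so the upper tail suffices. The failure probability is at most
\[
\sum_{s=1}^n\Big(\frac s{17n}\Big)^s\le\frac1n\sum_{s\ge1}s\,17^{-s}\le\frac1n.\qquad\blacksquare
\]

\section{Proof of Lemma~\ref{lem:res}}\label{pf:res}
Keep the notation of Appendix~\ref{pf:disc}. For each node $i$ we have $\sum_{e\ni i}w_e=m_i/(d-1)\le\Delta$, and hence $\sum_ew_e\le n\Delta/d$.

The nonzero rows of $S_eZ$ are indexed by $e$, and each is nonnegative with sum $d-1$. The Frobenius inner products $g_{ee'}=\langle S_eZ,S_{e'}Z\rangle$ therefore satisfy $|g_{ee'}|\le d^3$, and vanish when $e\cap e'=\emptyset$. Order the edges arbitrarily and expand
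\[
Y:=\|(A-M)Z\|_F^2=\sum_eg_{ee}\xi_e^2+2\sum_{e<e'}g_{ee'}\xi_e\xi_{e'} .
\]
The $\xi_e$ are independent and centered, so the terms of this expansion are pairwise uncorrelated. Since $\ex\xi_e^4\le\ex\xi_e^2\le w_e$, we obtain $\ex Y\le d^2n\Delta$ and
\[
\mathrm{Var}\,Y\le d^6\sum_ew_e\Big(1+2\sum_{e':\,e'\cap e\ne\emptyset}w_{e'}\Big)\le d^5n\Delta\,(1+2d\Delta)\le3d^6n\Delta^2 .
\]
Chebyshev's inequality gives $\Pr(Y>2d^2n\Delta)\le3d^2/n$. \hfill$\blacksquare$

\end{document}
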